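\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[An elementary proof of optimal boundary regularity]{An elementary proof of optimal boundary regularity for nonlocal elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ros-Oton and Weidner that solutions of nonlocal elliptic equations with symmetric kernels $K(h)\asymp|h|^{-n-2s}$ are $C^s$ up to the boundary of $C^{1,\alpha}$ domains and satisfy a Hopf lemma.

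The exponent $s$ comes from an exact energy identity for the solution of $Lw=e^{-t}$ on the half-line. Each of the two boundary estimates then takes one comparison with a barrier built from $w$. The only regularity result we quote is the standard interior estimate.
\end{abstract}

\maketitle

\section{Introduction}

Let $s\in(0,1)$ and $0<\lambda\le\Lambda$. This paper concerns the operators
\begin{equation}\label{eq:L}
Lu(x)=2\,\mathrm{p.v.}\int_{\R^n}\big(u(x)-u(x+h)\big)K(h)\dd h,
\end{equation}
where the measurable kernel $K$ is only required to satisfy
\begin{equation}\label{eq:K}
\lambda|h|^{-n-2s}\le K(h)\le\Lambda|h|^{-n-2s},\qquad K(h)=K(-h).
\end{equation}
If $K$ is homogeneous, then $(x_n)_+^s$ is $L$-harmonic in a half-space, and the $C^s$ regularity of solutions to the Dirichlet problem follows from explicit barriers (see \cite{RoSe14}, \cite{RoSe17}, \cite{FeRo24}). No such formula is available for a general kernel. Ros-Oton and Weidner discovered that the conclusion nevertheless survives \cite[Theorem 1.1]{RoWe24}. Our purpose is to give a simple proof of their result, which reads as follows.

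\begin{theorem}\label{thm:main}
Let $L$ be as in \eqref{eq:L}--\eqref{eq:K}, let $\Omega\subset\R^n$ be a $C^{1,\alpha}$ domain, and set $d(x)=\dist(x,\Omega^c)$. Suppose that $f\in L^\infty(B_1\cap\Omega)$ and that $u$ solves, in the weak sense,
\begin{equation}\label{eq:PDE}
\left\{\begin{array}{rcll}
Lu&=&f&\text{in }B_1\cap\Omega,\\
u&=&0&\text{in }B_1\setminus\Omega.
\end{array}\right.
\end{equation}
\begin{itemize}
\item[(i)] There is $C$, depending only on $n,s,\lambda,\Lambda,\Omega$, such that
\[
\|u\|_{C^s(B_{1/2}\cap\overline\Omega)}\le C\big(\|u\|_{L^\infty(\R^n)}+\|f\|_{L^\infty(B_1\cap\Omega)}\big).
\]
\item[(ii)] If $u\ge0$ in $\R^n$, $f\ge0$, and $u\not\equiv0$, then $u\ge c\,d^s$ in $B_{1/2}\cap\Omega$ for some $c>0$.
\end{itemize}
\end{theorem}

We know of two earlier proofs. The one in \cite{RoWe24} obtains a half-line solution comparable to $t_+^s$ by developing the regularity theory of a nonlocal one-phase free boundary problem. It reaches curved domains through the boundary Harnack principle, Liouville theorems, and several blow-up arguments.

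The second proof, which is the work closest to ours, is due to Grube and Ros-Oton \cite[Theorem 1.2]{GrRo26}. They take the sharp one-dimensional estimate from the fluctuation theory of L\'evy processes, in the form of the exit time bounds of \cite{GrRy12}, \cite{BGR15}. From it they construct a half-line solution by compactness. They then run an induction over dyadic scales for the upper bound, and another one for the lower bound.

The proof below establishes the one-dimensional estimate from scratch, in about a page, and needs no induction over scales. It uses no probability, Fourier analysis, Harnack inequality, or blow-up. Its scope is Theorem \ref{thm:main}. We do not treat the wider classes of operators and domains covered in \cite{GrRo26}, nor the boundary expansions and free boundary results of \cite{RoWe24}.

\subsection{1D solutions}

Both earlier proofs work with a solution of $Lb=0$ on the half-line. For barriers a bounded right-hand side does no harm, and we are free to choose a convenient one.

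\begin{theorem}\label{thm:1D}
Let $n=1$ and let $L$ be as in \eqref{eq:L}--\eqref{eq:K}. There is a weak solution $w\in H^s_{loc}(\R)$ of
\[
Lw=e^{-t}\quad\text{in }(0,\infty),\qquad w=0\quad\text{in }(-\infty,0],
\]
such that
\begin{equation}\label{eq:w-bounds}
0\le w(t)\le Ct^s\quad\text{for }t>0,\qquad w(t)\ge ct^s\quad\text{for }0<t\le1.
\end{equation}
The constants $c,C>0$ depend only on $s,\lambda,\Lambda$.
\end{theorem}

The reason for choosing $e^{-t}$ is that translation multiplies it by a constant. Hence $w-e^{-h}w(\cdot-h)$ is $L$-harmonic in $(h,\infty)$ and equals $w$ to the left of $h$. By the symmetry of $L$, its energy can be computed exactly, and it is of order $h$. On the other hand, cutting off $w$ at scale $h$ costs an energy of order $w(h)^2h^{1-2s}$. This forces $w(h)\asymp h^s$.

Testing a minimizer against its translates is the idea behind Savar\'e's form of the difference quotient method \cite{Sav98}, which was applied to the fractional Laplacian in \cite{BoNo23}. The orthogonality we exploit is a continuous analogue of the one in the Hilbert space proof of spectral factorization \cite{HeLo58}. It takes the place of the Wiener--Hopf theory underlying the probabilistic estimates (see \cite{KMR13}).

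\subsection{Strategy of the proof in $C^{1,\alpha}$ domains}

We never bend $w$ along $\partial\Omega$, which would require estimates on its derivatives. At a boundary point, say $0$, with inner normal $\nu$, we use the barriers
\[
\psi^\pm(x\cdot\nu)\pm N|x|^\gamma,\qquad s<\gamma<2s,
\]
where $\psi^+$ is a concave and $\psi^-$ a convex function of $w$. The power $|x|^\gamma$ accounts for the gap between $\partial\Omega$ and its tangent plane, and concavity or convexity pays for the error that it creates in the equation.

The lower barrier gives the Hopf lemma directly. The upper barrier shows that a regularized version $M$ of $\sup u/d^s$ satisfies $M\le CM^\theta$ with $\theta<1$, and so is bounded.

Barriers that combine a function of the normal variable with a power of $|x|$ are classical for second order equations (see the survey \cite{ApNa22}). The functions $\psi^\pm$ play the role of $d^s\mp d^{s+\eps}$ in the homogeneous theory (see \cite{RoSe17}, \cite[Appendix B.2]{FeRo24}). To estimate $L\psi^\pm$ we use the convexity inequality of \cite{CoCo03}, keeping part of its remainder.

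\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes the notion of solution and recalls two standard tools. Theorem \ref{thm:1D} is proved in Section \ref{sec:1D}, the barriers are built in Section \ref{sec:barriers}, and Theorem \ref{thm:main} is proved in Section \ref{sec:Cs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces and solution concepts}

Let $L^1_{2s}(\R^n)$ be the space of functions integrable against $(1+|x|)^{-n-2s}$, and let $H^s_U(\R^n)$ consist of the functions in $H^s(\R^n)$ that vanish a.e.\ outside $U$. We write
\[
\cE(v,\phi)=\iint_{\R^n\times\R^n}\big(v(x)-v(y)\big)\big(\phi(x)-\phi(y)\big)K(x-y)\dd x\dd y,\qquad\cE(v)=\cE(v,v).
\]
Let $U$ be open and bounded, and let $v\in L^1_{2s}(\R^n)$ be of class $H^s$ in a neighborhood of $\overline U$. Then $\cE(v,\cdot)$ is a continuous functional on $H^s_U(\R^n)$, equal to $\int vL\phi$ for $\phi\in C_c^\infty(U)$. For $g\in L^\infty(U)$, we say that $Lv\le g$ \emph{weakly} in $U$ if
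\[
\cE(v,\phi)\le\int g\phi\qquad\text{for all }0\le\phi\in H^s_U(\R^n),
\]
and similarly for $\ge$ and $=$. If only $\phi\in C_c^\infty(U)$ are allowed, we speak of the \emph{distributional} sense.

By a weak solution of \eqref{eq:PDE} we mean a function $u\in H^s_{loc}(B_1)\cap L^1_{2s}(\R^n)$ that vanishes in $B_1\setminus\Omega$ and satisfies $Lu=f$ weakly in $B_r\cap\Omega$ for all $r<1$. This includes the weak solutions of \cite[Definition 2.3]{RoWe24}.

Inequalities between functions are understood a.e. We will use that such an inequality between $u$ and a continuous function holds at every Lebesgue point of $u$.

\subsection{Comparison principle and interior estimate}

Since $(a-b)(a_+-b_+)\ge(a_+-b_+)^2$ for real $a,b$, we have
\begin{equation}\label{eq:sign}
\cE(v_+)\le\cE(v,v_+).
\end{equation}

\begin{lemma}\label{lem:comparison}
Let $U$ be open and bounded. If $Lv\le0$ weakly in $U$ and $v\le0$ in $\R^n\setminus U$, then $v\le0$ in $\R^n$.
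\end{lemma}

\begin{proof}
We have $v_+\in H^s_U(\R^n)$, so \eqref{eq:sign} gives $\cE(v_+)\le0$.
\end{proof}

The following special case of \cite[Theorem 2.4.3]{FeRo24} is needed only to pass from $|u|\le Cd^s$ to the $C^s$ estimate.

\begin{lemma}\label{lem:interior}
Let $L$ be as in \eqref{eq:L}--\eqref{eq:K}. Suppose that $|v(x)|\le(1+|x|)^s$ in $\R^n$ and that $Lv=g$ distributionally in $B_1$, with $|g|\le1$. Then $\|v\|_{C^s(B_{1/2})}\le C(n,s,\lambda,\Lambda)$.
\end{lemma}

\section{Construction of the 1D solution}\label{sec:1D}

In this section $n=1$, and constants depend only on $s,\lambda,\Lambda$. We prove Theorem \ref{thm:1D}.

Let $H$ be the space of measurable $v:\R\to\R$ with $v=0$ in $(-\infty,0]$ and $\cE(v)<\infty$. Keeping only the interactions between the two half-lines, we obtain
\begin{equation}\label{eq:Hardy}
\cE(v)\ge2\int_0^\infty v(t)^2\int_t^\infty K(r)\dd r\dd t\ge\frac\lambda s\int_0^\infty\frac{v(t)^2}{t^{2s}}\dd t\qquad\text{for }v\in H.
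\end{equation}
By \eqref{eq:Hardy} and Fatou's lemma, $(H,\cE)$ is a Hilbert space contained in $H^s_{loc}(\R)$. By \eqref{eq:Hardy} and Cauchy--Schwarz, the functional $\ell(v)=\int_0^\infty e^{-t}v(t)\dd t$ has norm at most $C$ on $H$. Evaluating it on a fixed bump function shows that its norm is at least $c$. The Riesz representation theorem gives $w\in H$ with
\begin{equation}\label{eq:w}
\cE(w,\phi)=\ell(\phi)\quad\text{for all }\phi\in H,\qquad c\le\ell(w)=\|\ell\|^2\le C.
\end{equation}
Applying \eqref{eq:sign} to $-w$ gives $\cE(w_-)\le-\ell(w_-)\le0$, so $w\ge0$.

The next lemma is the key to the whole proof.

\begin{lemma}\label{lem:key}
The function $e^tw(t)$ has a nondecreasing representative, and for every $h>0$,
\begin{equation}\label{eq:key}
\min\big\{\cE(v):v\in H,\ v=w\text{ in }(0,h)\big\}=(1-e^{-2h})\,\ell(w).
\end{equation}
\end{lemma}

\begin{proof}
Set $v_h=w-e^{-h}w(\cdot-h)\in H$, so that $v_h=w$ in $(-\infty,h)$. Let $H_h$ be the subspace of those $\phi\in H$ that vanish in $(0,h)$. For $\phi\in H_h$ we have $\phi(\cdot+h)\in H$, and translation invariance gives
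\[
\cE(v_h,\phi)=\cE(w,\phi)-e^{-h}\cE\big(w,\phi(\cdot+h)\big)=\ell(\phi)-e^{-h}\ell\big(\phi(\cdot+h)\big)=0.
\]
Thus $v_h$ is orthogonal to $H_h$, and so it attains the minimum in \eqref{eq:key}. As $v_h-w\in H_h$, the symmetry of $\cE$ yields
\[
\cE(v_h)=\cE(v_h,w)=\ell(v_h)=(1-e^{-2h})\,\ell(w).
\]
Finally, $(v_h)_-\in H_h$ because $w\ge0$, so $v_h\ge0$ by \eqref{eq:sign}. That is, $e^tw(t)\ge e^{t-h}w(t-h)$ a.e., for every $h>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1D}]
It remains to prove \eqref{eq:w-bounds}, for the representative given by Lemma~\ref{lem:key}.

\emph{Step 1: Upper bound.} Given $t>0$, let $r=\min\{t,1\}$ and $h=t+r\le2t$. By monotonicity, $w\ge e^{-1}w(t)$ in $(t,h)$. Applying \eqref{eq:Hardy} to the minimizer in \eqref{eq:key}, we find
\[
\frac{r\,w(t)^2}{t^{2s}}\le C\int_0^h\frac{w(\sigma)^2}{\sigma^{2s}}\dd\sigma\le C(1-e^{-2h})\le Cr.
\]
Hence $w(t)\le Ct^s$.

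\emph{Step 2: Lower bound.} Let $0<h\le1/2$. Let $\chi$ be the continuous function equal to $1$ in $(-\infty,h]$, equal to $0$ in $[2h,\infty)$, and affine in between. Then $\chi w$ and $\chi^2w$ belong to $H$, and $\chi w$ is a competitor in \eqref{eq:key}. Expanding the square, as in Caccioppoli's inequality, gives
\[
ch\le\cE(\chi w)=\cE(w,\chi^2w)+\iint w(t)w(\sigma)\big(\chi(t)-\chi(\sigma)\big)^2K(t-\sigma)\dd\sigma\dd t.
\]
The first term on the right is $\ell(\chi^2w)\le\int_0^{2h}w$. The integrand of the second is symmetric, and vanishes unless $t$ or $\sigma$ lies in $(0,2h)$. For $t\in(0,2h)$, Step 1 gives
\[
\int_\R w(\sigma)\big(\chi(t)-\chi(\sigma)\big)^2K(t-\sigma)\dd\sigma
\le C\int_\R(h+|r|)^s\min\Big\{1,\frac{r^2}{h^2}\Big\}\frac{\dd r}{|r|^{1+2s}}\le Ch^{-s}.
\]
Using monotonicity once more, we conclude that
\[
ch\le Ch^{-s}\int_0^{2h}w\le Ch^{1-s}w(2h),
\]
that is, $w(2h)\ge ch^s$.
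\end{proof}

\section{Barriers in a slab}\label{sec:barriers}

We return to arbitrary dimension and turn $w$ into a supersolution and a subsolution.

\begin{proposition}\label{prop:barriers}
Let $L$ be as in \eqref{eq:L}--\eqref{eq:K}, and let $\gamma\in(s,2s)$, $N\ge1$, and $\nu\in\mathbb S^{n-1}$. There are functions $\psi^\pm:\R\to\R$ with
\[
0\le\psi^\pm(t)\le C_0t_+^s\quad\text{in }\R,\qquad\psi^-(t)\ge c_0t^s\quad\text{in }(0,1),
\]
such that $\Phi^\pm(x)=\psi^\pm(x\cdot\nu)\pm N|x|^\gamma$ belong to $H^s_{loc}(\R^n)\cap L^1_{2s}(\R^n)$ and satisfy
\[
L\Phi^+\ge1,\qquad L\Phi^-\le-1
\]
weakly in every bounded open subset of $S=\{0<x\cdot\nu<\delta\}$.

The constants $c_0,C_0>0$ depend only on $n,s,\lambda,\Lambda,\gamma$, while $\delta\in(0,1)$ depends in addition on~$N$.
\end{proposition}

The main point is that a concave function of $w$ is a strict supersolution. For $q\in(0,1)$ and $a\ge0$, define
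\[
F(a)=\int_0^a(1-r^q)_+\dd r,\qquad G(a)=F(a)-aF'(a)=\frac q{1+q}\min\{a,1\}^{1+q}.
\]
Then $F$ is concave and $1$-Lipschitz, and $0\le F(a)\le a$.

\begin{lemma}\label{lem:concave}
Let $n=1$ and let $w$ be as in Section \ref{sec:1D}. Then $F(w)\in H$, and
\[
L\big(F(w)\big)\ge c\,t^{s(1+q)-2s}\quad\text{distributionally in }(0,1),
\]
where $c>0$ depends only on $s,\lambda,\Lambda,q$.
\end{lemma}

\begin{proof}
Since $F$ is Lipschitz and $F(0)=0$, we have $F(w)\in H$. Let $0\le\phi\in C_c^\infty((0,1))$. On $\supp\phi$ the function $w$ is bounded away from zero, and $F'$ is bounded and Lipschitz away from zero. Therefore $0\le F'(w)\phi\in H$.

By concavity, for $a,b\ge0$,
\[
F(a)-F(b)\ge F'(a)(a-b)+G(a)\1_{\{b=0\}}.
\]
Take $a=w(t)$ and $b=w(\sigma)$, multiply by $\phi(t)K(t-\sigma)$, and add the same inequality with $t$ and $\sigma$ exchanged. After integrating, and since $w(\sigma)=0$ for $\sigma<0$, we get
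\[
\cE\big(F(w),\phi\big)\ge\cE\big(w,F'(w)\phi\big)+2\int_0^1\phi(t)\,G(w(t))\int_t^\infty K(r)\dd r\dd t.
\]
The first term on the right is nonnegative by \eqref{eq:w}. In the second, $G(w(t))\ge ct^{s(1+q)}$ by \eqref{eq:w-bounds}, and $\int_t^\infty K\ge ct^{-2s}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:barriers}]
We begin with the usual reduction to one dimension. The kernel $K_\nu(t)=\int_{\nu^\perp}K(t\nu+h')\dd h'$ satisfies \eqref{eq:K} on $\R$, with $\lambda$ and $\Lambda$ multiplied by a constant depending on $n,s$. Let $L_\nu$ be the corresponding operator. For $\psi\in L^1_{2s}(\R)$ and $\phi\in C_c^\infty(\R^n)$, Fubini's theorem gives
\[
\int_{\R^n}\psi(x\cdot\nu)L\phi(x)\dd x=\int_\R\psi\,L_\nu\bar\phi\dd t,\qquad\text{where }\ \bar\phi(t)=\int_{\nu^\perp}\phi(t\nu+x')\dd x'.
\]
So distributional inequalities for $L_\nu\psi$ carry over to $L[\psi(x\cdot\nu)]$.

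Let $w$ be the function of Section \ref{sec:1D} for $L_\nu$. Put $\beta=(s+\gamma)/2$ and $q=\beta/s-1\in(0,1)$, and define
\[
\psi^+=F(w),\qquad\psi^-=2w-F(w).
\]
As $0\le\psi^+\le w\le\psi^-\le2w$, the pointwise bounds follow from \eqref{eq:w-bounds}. Since $\psi^\pm\in H^s_{loc}(\R)$ and $s<\gamma<2s$, we have $\Phi^\pm\in H^s_{loc}(\R^n)\cap L^1_{2s}(\R^n)$. Lemma \ref{lem:concave} and $L_\nu w=e^{-t}\le1$ give
\[
\pm L_\nu\psi^\pm\ge ct^{\beta-2s}-2\quad\text{in }(0,1).
\]

Next, for $x\ne0$, the second difference $2|x|^\gamma-|x+h|^\gamma-|x-h|^\gamma$ is bounded in absolute value by $C|x|^{\gamma-2}|h|^2$ if $|h|\le|x|/2$, and by $C|h|^\gamma$ otherwise. Integrating against $K$ yields $\big|L|x|^\gamma\big|\le C|x|^{\gamma-2s}$. Writing $t=x\cdot\nu\le|x|$, we obtain
\[
\pm L\Phi^\pm\ge ct^{\beta-2s}-2-CNt^{\gamma-2s}\quad\text{distributionally in }\{0<t<1\}.
\]
Since $\beta<\gamma<2s$, the right-hand side is at least $1$ in $S$ when $\delta$ is small.

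Finally, let $U\subset S$ be open and bounded. Every $0\le\phi\in H^s_U(\R^n)$ is a limit in $H^s(\R^n)$ of nonnegative functions in $C_c^\infty(S)$ with uniformly bounded supports: contract towards a point of the convex set $S$, and mollify. Hence the inequalities hold weakly in $U$.
\end{proof}

\section{$C^s$ boundary regularity}\label{sec:Cs}

We now prove the two parts of Theorem \ref{thm:main}. We may assume that $\alpha\in(0,1)$ and $\Omega\ne\R^n$. Let $\bar d$ be the signed distance to $\partial\Omega$, so that $d=\bar d_+$, and let $\nu_z$ be the inner unit normal at $z\in\partial\Omega$. There is $A>0$, depending only on $\Omega$, such that
\begin{equation}\label{eq:geom}
\big|\bar d(x)-(x-z)\cdot\nu_z\big|\le A|x-z|^{1+\alpha}\qquad\text{for all }z\in\partial\Omega\cap\overline{B_1},\ x\in\R^n.
\end{equation}
Indeed, if $r=|x-z|$ is small, then in $B_{3r}(z)$ the boundary is a graph of height $O(r^{1+\alpha})$ over its tangent plane at $z$. For the remaining $r$, it suffices to note that both terms on the left have size at most $r$. Recall also that $x-z=d(x)\nu_z$ whenever $z$ is a nearest boundary point to $x\in\Omega$.

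\subsection{$C^s$ regularity in $C^{1,\alpha}$ domains}

In this subsection, constants depend only on $n,s,\lambda,\Lambda,\Omega$. The main step is the following decay estimate.

\begin{proposition}\label{prop:decay}
In the setting of Theorem \ref{thm:main}, assume that $|u|\le1$ in $\R^n$ and $|f|\le1$. Then $|u|\le Cd^s$ in $B_{3/4}$.
\end{proposition}

\begin{proof}
Fix a smooth function $0\le\zeta\le1$ with $\zeta=0$ in $B_{3/4}$ and $\zeta=1$ outside $B_{7/8}$. Set $v=u-\zeta$ and $D=\Omega\cap B_{7/8}$. Then
\[
v\le1\ \text{ in }\R^n,\qquad v\le0\ \text{ in }\R^n\setminus D,\qquad Lv\le C\ \text{ weakly in }D.
\]
Let $\tau\in(0,1)$ be so small that $A(2\tau)^{1+\alpha}<\tau$, and define
\[
M=\max\Big\{1,\ \esssup_D\frac v{(d+\tau)^s}\Big\}\le\tau^{-s}.
\]
We will bound $M$ independently of $\tau$. Fix $\theta\in(\frac1{1+\alpha},1)$ and put $\gamma=\theta s(1+\alpha)\in(s,2s)$.

\emph{Step 1: Comparison.} Let $z\in\partial\Omega\cap B_1$, and write $\nu=\nu_z$ and $y=x-z+\tau\nu$. Take $\Phi^+$ and $\delta$ from Proposition \ref{prop:barriers} with $N=1$. We claim that, for $C_1$ large,
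\begin{equation}\label{eq:upper}
v(x)\le C_1M^\theta\,\Phi^+(y)\qquad\text{for a.e. }x\in\R^n.
\end{equation}
Recall that $\Phi^+(y)\ge|y|^\gamma$. Thus \eqref{eq:upper} holds outside $D$, where $v\le0$. It also holds where $y\cdot\nu\ge\delta$, provided that $C_1\ge\delta^{-\gamma}$.

If $x\in D$ and $y\cdot\nu\le0$, then $(x-z)\cdot\nu\le-\tau$, and \eqref{eq:geom} gives
\[
d(x)+\tau\le A|x-z|^{1+\alpha}.
\]
By the choice of $\tau$, this forces $|x-z|>2\tau$, and hence $|x-z|\le2|y|$. Since $\min\{1,a\}\le a^\theta$ for $a\ge0$, at almost every such point we have
\[
v(x)\le\min\big\{1,\ CM|y|^{s(1+\alpha)}\big\}\le CM^\theta|y|^\gamma.
\]
So \eqref{eq:upper} holds outside $U=D\cap\{0<y\cdot\nu<\delta\}$. In $U$ we have $Lv\le C\le C_1M^\theta L\Phi^+$ weakly, and Lemma \ref{lem:comparison} proves the claim.

\emph{Step 2: Absorption.} Let $x\in D$ be a Lebesgue point of $v$. If $d(x)\ge1/8$, then $v(x)\le8^sd(x)^s$. Otherwise, a nearest boundary point $z$ lies in $B_1$, and for this choice of $z$ we have $|y|=d(x)+\tau\le2$. By \eqref{eq:upper},
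\[
v(x)\le C_1M^\theta\big(C_0|y|^s+|y|^\gamma\big)\le CM^\theta\big(d(x)+\tau\big)^s.
\]
Therefore $M\le CM^\theta$. As $M$ is finite and $\theta<1$, it follows that $M\le C$. Letting $\tau\to0$ gives $u\le Cd^s$ in $B_{3/4}$, and the same argument applies to $-u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We may assume that $|u|\le1$ and $|f|\le1$. By Lemma \ref{lem:interior}, we can take $u$ continuous in $B_1\cap\Omega$. Let $x\in B_{1/2}\cap\Omega$ and $r=\min\{d(x),1/4\}$. Then
\begin{equation}\label{eq:growth}
|u(x')|\le C\big(r+|x'-x|\big)^s\qquad\text{for }x'\in\R^n.
\end{equation}
This is trivial if $r=1/4$ or $|x'-x|\ge1/4$. Otherwise it follows from Proposition \ref{prop:decay}, because $x'\in B_{3/4}$ and $d(x')\le r+|x'-x|$.

The function $\tilde u=r^{-s}u(x+r\,\cdot)$ thus satisfies $|\tilde u|\le C(1+|\cdot|)^s$. In $B_1$ it solves an equation with right-hand side $r^sf(x+r\,\cdot)$ and kernel $r^{n+2s}K(r\,\cdot)$, which again satisfies \eqref{eq:K}. Lemma \ref{lem:interior} gives
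\[
|u(x')-u(x)|\le C|x'-x|^s
\]
for $|x'-x|<r/2$. For $|x'-x|\ge r/2$, the same inequality follows from \eqref{eq:growth}. Since $u=0$ in $B_{1/2}\setminus\Omega$, this proves that $\|u\|_{C^s(B_{1/2})}\le C$.
\end{proof}

\subsection{Hopf lemma}

Here constants may also depend on $u$. We first recall the strong maximum principle, whose proof is short for our kernels.

\begin{lemma}\label{lem:positivity}
Under the assumptions of Theorem \ref{thm:main}(ii), $u$ is bounded below by a positive constant on each compact subset of $B_1\cap\Omega$.
\end{lemma}

\begin{proof}
Choose $m>0$ and a bounded set $E\subset\{u\ge m\}$ of positive measure. Given $x_0\in B_1\cap\Omega$, take $r$ so small that $B_{2r}(x_0)\Subset B_1\cap\Omega$ and that $E'=E\setminus B_{2r}(x_0)$ has positive measure. Let $\eta\in C_c^\infty(B_r(x_0))$ equal $1$ in $B_{r/2}(x_0)$. In $B_r(x_0)$ we have
\[
L\1_{E'}(x)=-2\int_{E'}K(x-y)\dd y\le-c<0,
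\]
so $L(m\1_{E'}+\eps\eta)\le0\le Lu$ there for small $\eps>0$. Outside $B_r(x_0)$ we have $m\1_{E'}+\eps\eta\le u$. Lemma \ref{lem:comparison} gives $u\ge\eps$ in $B_{r/2}(x_0)$, and a finite covering completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We use Proposition \ref{prop:barriers} with $\gamma=s(1+\alpha)$. Since $C_0$ does not depend on $N$, we can fix $N$ so large that
\[
\eps:=(C_0/N)^{1/s}\le\min\big\{(2A)^{-1},\,8^{-\alpha}\big\}.
\]
This determines $\delta$. By Lemma \ref{lem:positivity}, there is $m>0$ such that $u\ge m$ in $\overline{B_{7/8}}\cap\{d\ge\delta/2\}$.

Let $z\in\partial\Omega\cap B_{3/4}$, and write $\nu=\nu_z$ and $y=x-z$. Since $\Phi^-(y)\le C_0(y\cdot\nu)_+^s-N|y|^{s(1+\alpha)}$, we have $\Phi^-(y)\le0$ for $x$ outside the set
\[
P=\big\{x\in\R^n:|y|^{1+\alpha}<\eps\,y\cdot\nu\big\}.
\]
For $x\in P$ we have $|y|<1/8$ and, by \eqref{eq:geom}, $d(x)\ge\frac12\,y\cdot\nu>0$. In particular, $P\subset\Omega\cap B_{7/8}$. Moreover, in $P\cap\{y\cdot\nu\ge\delta\}$ we have $u\ge m$ and $\Phi^-\le C_0$. Hence
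\[
u(x)\ge\frac m{C_0}\,\Phi^-(y)
\]
outside $U=P\cap\{y\cdot\nu<\delta\}$. As $L\Phi^-\le0\le Lu$ weakly in $U$, Lemma \ref{lem:comparison} extends this inequality to $\R^n$.

Now let $x\in B_{1/2}\cap\Omega$ be a Lebesgue point of $u$ with $d(x)<d_0$, where $d_0\le1/4$ is fixed so that $Nd_0^{s\alpha}\le c_0/2$. Taking for $z$ a nearest boundary point, we have $y=d(x)\nu$, and therefore
\[
u(x)\ge\frac m{C_0}\big(c_0\,d(x)^s-N\,d(x)^{s(1+\alpha)}\big)\ge\frac{mc_0}{2C_0}\,d(x)^s.
\]
In $B_{1/2}\cap\{d\ge d_0\}$, the bound $u\ge cd^s$ follows from Lemma \ref{lem:positivity}.
\end{proof}

\end{document}
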